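\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Assu}{Assumption}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\begin{flushleft}
{\Large\bf A short construction of the modified scattering operator for nonlinear Schr\"odinger equations with time-decaying harmonic potentials}
\end{flushleft}
\begin{center}
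Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Schr\"odinger equation with a time-decaying harmonic potential and a gauge-invariant nonlinearity of long-range critical power, in dimensions one to three. Kawamoto and Miyazaki \cite{KMi} constructed a modified scattering operator for this equation. We give a short proof of their theorems. The nonlinearity is compared at two solutions only in $L^2$, and all weighted estimates come from one inequality for third differences. In one dimension with a subquadratic nonlinearity, the phase correction of \cite{KMi} has to be regularized as in higher dimensions; an example shows that this is necessary.
\end{abstract}

\begin{flushleft}
2020 \textit{Mathematics Subject Classification}: 35Q55, 35B40, 35P25.

\textit{Key words and phrases}: nonlinear Schr\"odinger equation; time-decaying harmonic potential; modified scattering operator; interpolation; finite differences
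\end{flushleft}

\section{Introduction}

\subsection{Setting and background}

The subject of this paper is the equation
\begin{equation}\tag{NLS}\label{NLS}
i\partial_t u-H(t)u=F(u),\qquad H(t)=-\frac12\Delta+\sigma(t)\frac{|x|^2}{2},
\end{equation}
for $u\colon\R\times\R^d\to\C$, where $1\le d\le3$, $\sigma\in L^\infty(\R;\R)$ and
\[
F(u)=\eta|u|^pu,\qquad \eta\in\R,\qquad p=p_c=\frac{2}{d(1-\lambda)}.
\]
We assume $\lambda<1/2$, and also $\lambda>-1/3$ if $d=3$. Thus $0<p<4/d$ and $d/2<1+p$. The model case is $\sigma(t)=\lambda(1-\lambda)t^{-2}$ for large $|t|$. Linear waves then decay like $|t|^{-d(1-\lambda)/2}$, so that $|u|^p$ has size $1/|t|$ and the asymptotics require a phase correction.

For $\sigma=0$, modified wave operators go back to Ozawa \cite{O91} and Ginibre and Ozawa \cite{GO93}. Hayashi and Naumkin \cite{HN98} treated the initial value problem; see \cite{KP11,IT15} for other proofs in the cubic case. Composing the two maps requires the wave operator to take values in a weighted space. This was achieved by Carles \cite{Ca01} for $d=1$ and by Hayashi and Naumkin \cite{HN06} for $d\le3$. More recently, Chen and Qiang \cite{CQ26} revisited the small-data cubic final state problem by a contraction argument, and large final data were treated in \cite{KMz25,SW26}. All of these works concern the equation without a potential.

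For \eqref{NLS}, the initial value problem was studied by Kawamoto and Muramatsu \cite{KMu21}, and the final state problem by Kawamoto \cite{Ka21}. Kawamoto and Miyazaki \cite{KMi} then constructed the modified scattering operator. Since $F$ is not smooth, their proof rests on estimates for $F(\phi)-F(\psi)$ and for the phase correction in fractional Sobolev norms. These use fractional Leibniz and H\"older chain rules, with separate cases according to $d$ and $p$. Our aim is to show that this analysis can be avoided.

Let $U(t,s)$ be the unitary propagator of $H(t)$. Let $\zeta_1,\zeta_2$ solve $\zeta''+\sigma\zeta=0$ with $\zeta_1(0)=\zeta_2'(0)=1$ and $\zeta_1'(0)=\zeta_2(0)=0$. Whenever $\zeta_2(t)\ne0$, Mehler's formula (see \cite{Ca11,KMu21}) reads
\begin{equation}\label{mehler}
U(t,0)=\mathcal{T}(t)\,\F\,e^{i\frac{\zeta_1(t)}{2\zeta_2(t)}|x|^2},\qquad
(\mathcal{T}(t)g)(x)=\frac{e^{i\frac{\zeta_2'(t)}{2\zeta_2(t)}|x|^2}}{(i\zeta_2(t))^{d/2}}\,g\Big(\frac{x}{\zeta_2(t)}\Big).
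\end{equation}
The argument of $i\zeta_2$ has to be chosen suitably between consecutive zeros of $\zeta_2$; this choice plays no role below.

\subsection{Main results}

We work under the following hypothesis on $\sigma$.

\begin{Assu}\label{A}
There are $r_0\ge1$, $\kappa>0$ and real numbers $a_1^\pm$, $a_2^\pm$, with $a_2^\pm\neq0$, such that for $\pm t\ge r_0$ we have $\zeta_2(t)\ne0$ and
\[
\Big|\frac{\zeta_2(t)}{|t|^{1-\lambda}}-a_2^\pm\Big|+\Big|\frac{\zeta_1(t)}{\zeta_2(t)}-\frac{a_1^\pm}{a_2^\pm}\Big|\lesssim|t|^{-\kappa}.
\]
\end{Assu}

The assumption of \cite{KMi} implies this one, with $a_j^+=a_j^-$ and $\kappa=\min(1,1-2\lambda)$. We put $\M_\pm=\exp(ia_1^\pm|x|^2/(2a_2^\pm))$ and $c_-=|a_2^-|^{1/(1-\lambda)}$.

\begin{Def}
An \emph{$\F H^s$-solution} on an interval $I$ is a function $u$ such that $U(0,\cdot)u\in C(I;H^{0,s})$ and, for $t,t_0\in I$,
\[
u(t)=U(t,t_0)u(t_0)-i\int_{t_0}^tU(t,\tau)F(u(\tau))\,d\tau .
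\]
\end{Def}

The theorems and corollaries below are those of \cite{KMi}, with the one amendment explained in Remark \ref{rem:phase}. We begin with the data at $t=-\infty$.

\begin{Thm}[Final state problem]\label{thm1}
Let $d/2<\beta<\alpha<\min(1+p,d)$ and $0<\mu\le\frac{\kappa}{10}(1-\frac\beta\alpha)$. There is $\ep_1>0$ with the following property. Let $\norm{u_-}_{H^{0,\alpha}}\le\ep\le\ep_1$, and set
\[
u_p(t)=\mathcal{T}(t)w(t),\qquad w(t)=\widehat{u_-}\exp\Big(i\frac{\eta}{c_-}|\widehat{u_-}|^p\log|t|\Big).
\]
Then \eqref{NLS} has an $\F H^\beta$-solution $u$ on $(-\infty,-r_0]$ such that
\begin{equation}\label{est1}
\norm{U(0,t)(u(t)-u_p(t))}_{H^{0,\beta}}\lesssim\ep|t|^{-\mu},\qquad t\le-r_0.
\end{equation}
It is the only $\F H^\beta$-solution for which the left-hand side is $O(|t|^{-\mu})$.
\end{Thm}

Write $B^s_\ep=\{g\in H^{0,s}:\norm{g}_{H^{0,s}}<\ep\}$. Solutions are continued across $[-r_0,r_0]$ by the $L^2$ flow of Lemma \ref{lem:L2}.

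\begin{Cor}\label{cor1}
In the setting of Theorem \ref{thm1}, there is $c_0>0$ such that the modified wave operator $\mathcal{W}_-\colon u_-\mapsto u(0)$ maps $B^\alpha_\ep$ into $B^\beta_{c_0\ep}$ for all $\ep\le\ep_1$.
\end{Cor}

The second theorem describes the solution as $t\to+\infty$.

\begin{Thm}[Initial value problem]\label{thm2}
Let $d/2<\delta<\beta<\min(1+p,d)$. Let $\rho(t)=t^{-\chi/2}$ with $0<\chi\le\frac{\kappa}{72}(1-\frac\delta\beta)$; if $d=1$ and $p\ge1$, we also allow $\rho\equiv0$. There are $\ep_2,\mu>0$ with the following property. If $\norm{U(0,r_0)u_0}_{H^{0,\beta}}\le\ep\le\ep_2$, then \eqref{NLS} has a unique $\F H^\beta$-solution $u$ on $[r_0,\infty)$ with $u(r_0)=u_0$, and $\norm{u(t)}_\infty\lesssim\ep t^{-d(1-\lambda)/2}$. Moreover, there is a unique $u_+\in H^{0,\delta}$ such that
\begin{equation}\label{est2}
\norm{\F^{-1}\PP(t)\F\M_+U(0,t)u(t)-u_+}_{H^{0,\delta}}\lesssim\ep t^{-\mu},\qquad t\ge r_0,
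\end{equation}
where
\[
\PP(t)=\exp\Big(i\eta\int_{r_0}^t\big(\rho(\tau)^2+|\F\M_+U(0,\tau)u(\tau)|^2\big)^{p/2}|\zeta_2(\tau)|^{-\frac1{1-\lambda}}\,d\tau\Big).
\]
\end{Thm}

\begin{Rem}\label{rem:phase}
In \cite[Theorem 1.2]{KMi}, $\rho=t^{-\chi/2}$ for $d=2,3$ and $\rho\equiv0$ for $d=1$. Theorem \ref{thm2} contains that statement except when $d=1$ and $p<1$, that is, $\lambda<-1$. The one-dimensional argument of \cite{KMi} uses $p\ge2$ and does not reach this case. In fact, for every such $\lambda$ and $\eta\neq0$, estimate \eqref{est2} with $\rho\equiv0$ is false for some admissible $\beta,\delta$; see Appendix \ref{app}. With the regularized phase, all the results hold in this case too.
\end{Rem}

\begin{Cor}\label{cor2}
In the setting of Theorem \ref{thm2}, the modified inverse wave operator $\mathcal{W}_+^{-1}\colon u(0)\mapsto u_+$ is defined from $B^\beta_\ep$ to $H^{0,\delta}$ for all small $\ep$.
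\end{Cor}

\begin{Cor}\label{cor3}
Let $d/2<\delta<\alpha<\min(1+p,d)$. For all small $\ep$, the modified scattering operator $\mathcal{S}_+=\mathcal{W}_+^{-1}\mathcal{W}_-\colon u_-\mapsto u_+$ is defined from $B^\alpha_\ep$ to $H^{0,\delta}$.
\end{Cor}

\subsection*{Notations}
We write $\F g=\widehat g$ for the unitary Fourier transform, $\norm{\cdot}_q$ for the $L^q$ norm, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We set $\norm{g}_{H^{0,s}}=\norm{\langle x\rangle^sg}_2=\norm{\widehat g}_{H^s}$. Derivatives $D^kG$ of a function on $\C$ are taken in the real sense. The constants in $\lesssim$ may depend on $\sigma$, $r_0$, $\eta$ and the exponents, but not on $t$, $\ep$ or the data. We use freely that $H^s$ is an algebra embedded in $L^\infty$ for $s>d/2$, and that
\begin{equation}\label{interp}
\norm{g}_{H^{s'}}\le\norm{g}_2^{1-s'/s}\norm{g}_{H^s}^{s'/s},\qquad 0\le s'\le s .
\end{equation}

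\subsection{Strategy of the proofs}

For $\pm t\ge r_0$ define, as in \cite{KMi}, the profile $f(t)=\F\M_\pm U(0,t)u(t)$. Put
\[
h(t)=\frac{\zeta_1(t)}{\zeta_2(t)}-\frac{a_1^\pm}{a_2^\pm},\qquad E(t)=e^{-ih(t)\Delta/2},\qquad a(t)=|\zeta_2(t)|^{-\frac1{1-\lambda}}.
\]
Assumption \ref{A} gives $|h(t)|\lesssim|t|^{-\kappa}$ and $a(t)\approx|t|^{-1}$. By \eqref{mehler}, $u=\mathcal{T}Ef$ and $F(\mathcal{T}g)=a\mathcal{T}F(g)$. Hence, on $|t|\geq r_0$, the $\F H^s$-solutions correspond exactly to the continuous $H^s$-valued solutions of
\begin{equation}\label{prof}
i\partial_tf=\N(t,f):=a(t)E(t)^{-1}F(E(t)f),
\end{equation}
and $\norm{U(0,t)u(t)}_{H^{0,s}}=\norm{f(t)}_{H^s}$. We write $\N(t,g)=a(t)\big(F(g)+\RR(t,g)\big)$, which defines the remainder $\RR$.

\subsubsection{Strategy for Theorem \ref{thm1}}
We solve \eqref{prof} with data $w(t_n)$ at the times $t_n=-2^nr_0$. Consecutive solutions differ in $L^2$ by a fixed negative power of $2^n$, while their $H^\alpha$ norms grow by an arbitrarily small power of $2^n$. By \eqref{interp}, the differences are summable in $H^\beta$. This replaces both the fixed point argument at infinity and the fractional difference estimates.

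The principle of combining a difference bound in a weak norm with a bound in a strong norm is classical \cite{Ta72,BS75}. Ifrim and Tataru \cite{IT15} used interpolation against a slowly growing norm to obtain the regularity of the scattering profile for the cubic equation.

\subsubsection{Strategy for Theorem \ref{thm2}}
The global bounds come from the bootstrap of \cite{HN98,KP11}, and the regularized phase is that of \cite{GO93,KMi}. We observe that, by gauge invariance, the error caused by the regularization is a function of $\phi=\PP f$ alone. It is therefore controlled by a composition estimate for $\phi$, with a coefficient that decays in time. The factor $\PP$ itself then multiplies only the rapidly decaying term $\RR$, where a crude bound is enough.

The composition estimate, and the persistence of weights across the zeros of $\zeta_2$, both follow from one pointwise inequality for third differences. Finite differences are a standard tool for such estimates; see \cite{CW90,GOV94,RS96}, and \cite{NO02} for weighted spaces. We include the proofs. Apart from \eqref{mehler} and basic facts on Sobolev spaces, only the standard $L^2$ theory in Lemma \ref{lem:L2} is quoted.

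\subsection{Organization of the paper}
Section \ref{sec2} contains the difference inequalities, the persistence of regularity and the nonlinear estimates. Theorem \ref{thm1} is proved in Section \ref{sec3}. Theorem \ref{thm2} and the existence of the scattering operator are proved in Section \ref{sec4}. Appendix \ref{app} gives the example announced in Remark \ref{rem:phase}; none of the other proofs uses it.

\section{Preliminaries}\label{sec2}

Fix $m\neq2$ with $1<m<\min(1+p,3)$, and let $0<s<m$. In the applications we take $m$ larger than the exponents $\alpha,\beta$ at hand, which is possible since they are less than $\min(1+p,d)$. Put
\[
q_1=m,\qquad q_2=\max(1,m/2),\qquad q_3=1,\qquad d\omega(y)=|y|^{-d-2s}\,dy .
\]
Since $0<s<3$, rotation and scaling give a constant $c\in(0,\infty)$ with
\begin{equation}\label{weight}
\int_{\R^d}|e^{iy\cdot x}-1|^6\,d\omega(y)=c|x|^{2s}.
\end{equation}

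\subsection{Some tools}

The first lemma is a form of Marchaud's inequality \cite{Ma27}.

\begin{Lem}\label{lem:mar}
Let $(T_y)_{y\in\R^d}$ be a strongly continuous group of linear isometries of a Banach space $X$, and let $\Delta_y=T_y-1$. For $g\in X$ and $j=1,2,3$,
\[
\int\norm{\Delta_y^jg}_X^{2q_j}\,d\omega\lesssim\int\norm{\Delta_y^3g}_X^{2q_j}\,d\omega .
\]
\end{Lem}

\begin{proof}
Let $j\le k\le2$. The identity $\Delta_{2y}^k=(2+\Delta_y)^k\Delta_y^k$ gives $\norm{\Delta_y^kg}_X\le2^{-k}\norm{\Delta_{2y}^kg}_X+C\norm{\Delta_y^{k+1}g}_X$. Iterating, and using $\norm{\Delta_y}\le2$, we obtain
\[
\norm{\Delta_y^kg}_X\le C\sum_{n\ge0}2^{-nk}\norm{\Delta_{2^ny}^{k+1}g}_X .
\]
Replacing $y$ by $2^ny$ multiplies the $L^{2q_j}(d\omega)$ norm by $2^{ns/q_j}$, and $s<m\le kq_j$. So the series can be summed in that norm, which raises the order of the difference from $k$ to $k+1$.
\end{proof}

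Let $G$ be continuous on the closed unit disc and $C^3$ away from $0$, with $G(0)=0$. We set
\[
\norm{G}_*=\max_{1\le k\le3}\ \sup_{0<|z|\le1}|z|^{\max(k-m,0)}|D^kG(z)| .
\]
By homogeneity, $\norm{F}_*<\infty$.

\begin{Lem}\label{lem:pt}
Let $|z_0|,\dots,|z_3|\le1$, and let $\xi_1=z_1-z_0$, $\xi_2=z_2-2z_1+z_0$, $\xi_3=z_3-3z_2+3z_1-z_0$. Then
\[
|G(z_3)-3G(z_2)+3G(z_1)-G(z_0)|\lesssim\norm{G}_*\sum_{j=1}^3|\xi_j|^{q_j}.
\]
\end{Lem}

\begin{proof}
Let $\norm{G}_*=1$, and let $n$ be the integer part of $m$. Integrating $|D^{n+1}G(z)|\le|z|^{m-n-1}$ along segments shows that $D^nG$ is H\"older continuous of order $m-n$. By Taylor's formula,
\[
G(z_k)=G(z_0)+DG(z_0)(z_k-z_0)+Q(z_k-z_0)+O(|z_k-z_0|^m),
\]
where $Q=0$ if $m<2$, and $Q$ is a quadratic form of size $O(1)$ if $m>2$. We take the third difference in $k$, noting that $z_k-z_0=k\xi_1+O(|\xi_2|+|\xi_3|)$ and $|\xi_j|\le8$.

The affine part contributes $O(|\xi_3|)$. The remainder contributes $O(\sum_j|\xi_j|^m)$, which is acceptable because $q_j\le m$. Finally, if $m>2$, then
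\[
Q(z_k-z_0)=k^2Q(\xi_1)+O(|\xi_1||\xi_2|+|\xi_2|^2+|\xi_3|).
\]
The third difference of $k^2$ vanishes, and $|\xi_1||\xi_2|\le|\xi_1|^m+|\xi_2|^{m/(m-1)}$. Both $2$ and $m/(m-1)$ are at least $q_2=m/2$, so the proof is complete.
\end{proof}

For $G=F$ we can rescale. For arbitrary $z_k\in\C$ and $Z=\sum_k|z_k|$, this gives
\begin{equation}\label{ptF}
|F(z_3)-3F(z_2)+3F(z_1)-F(z_0)|\lesssim\sum_{j=1}^3Z^{1+p-q_j}|\xi_j|^{q_j}.
\end{equation}

\subsection{Persistence of regularity}

For an interval $I$, let $S=L^{4(p+2)/(dp)}(I;L^{p+2})$, and let $S'$ be the space with the dual exponents. The following facts hold because $\sigma$ is bounded and $p<4/d$.

\begin{Lem}[{\cite[Sections 1 and 2]{Ca11}, after \cite{Ts87}}]\label{lem:L2}
Let $t_0\in\R$.
\begin{enumerate}
\item[(i)] Let $I_0$ be a compact interval and $t_0\in I\subset I_0$. Then $v(t)=U(t,t_0)g-i\int_{t_0}^tU(t,\tau)\Phi(\tau)\,d\tau$ satisfies
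\[
\norm{v}_{L^\infty(I;L^2)}+\norm{v}_S\le C(I_0)\big(\norm{g}_2+\norm{\Phi}_{S'}\big).
\]
If $d=1$, the same bound holds for $\norm{v}_{L^4(I;L^\infty)}$.
\item[(ii)] For each $u(t_0)\in L^2$, \eqref{NLS} has a unique solution $u\in C(\R;L^2)$ that belongs to $S$ on compact intervals. Its $L^2$ norm is conserved.
\end{enumerate}
\end{Lem}

\begin{Prop}\label{prop:pers}
Let $u$ be as in Lemma \ref{lem:L2}, with $U(0,t_0)u(t_0)\in H^{0,s}$. Then $u$ is an $\F H^s$-solution on $\R$. For each compact interval $I_0\ni t_0$,
\[
\sup_{t\in I_0}\norm{U(0,t)u(t)}_{H^{0,s}}\le A_0\norm{U(0,t_0)u(t_0)}_{H^{0,s}},
\]
where $A_0$ depends on $u$ only through an upper bound for $\norm{u(t_0)}_2$.
\end{Prop}

\begin{proof}
Consider the Galilean boosts $T_y(t)=U(t,0)e^{iy\cdot x}U(0,t)$. By \eqref{mehler}, and by continuity at the isolated zeros of $\zeta_2$,
\[
(T_y(t)g)(x)=e^{i\zeta_2'(t)(y\cdot x-\zeta_2(t)|y|^2/2)}g(x-\zeta_2(t)y).
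\]
Thus the $T_y$ form a strongly continuous group of isometries of $S$, they commute with $F$, and $T_y(t)U(t,\tau)=U(t,\tau)T_y(\tau)$. Put $\Delta_y=T_y-1$ and $[v]_X^2=\int\norm{\Delta_y^3v}_X^2\,d\omega$. By \eqref{weight},
\begin{equation}\label{boost}
[u(t)]_{L^2}^2=c\,\norm{|x|^sU(0,t)u(t)}_2^2 .
\end{equation}

Let $\theta=1-dp/4>0$. For $1\le q\le1+p$, H\"older's inequality gives
\begin{equation}\label{holder}
\norm{|v_1|^{1+p-q}|v_2|^q}_{S'}\le|I|^\theta\norm{v_1}_S^{1+p-q}\norm{v_2}_S^q .
\end{equation}
Apply \eqref{ptF} to $z_k=T_y^kv$, and then use \eqref{holder} and Lemma \ref{lem:mar} with $X=S$. Since $\norm{\Delta_y^3v}_S\le8\norm{v}_S$, we get
\begin{equation}\label{FS}
[F(v)]_{S'}^2\lesssim|I|^{2\theta}\sum_j\norm{v}_S^{2(1+p-q_j)}\int\norm{\Delta_y^3v}_S^{2q_j}\,d\omega\lesssim|I|^{2\theta}\norm{v}_S^{2p}[v]_S^2 .
\end{equation}

Now let $t_0\in I\subset I_0$, with $|I|$ small in terms of $I_0$ and the bound for $\norm{u(t_0)}_2$. By Lemma \ref{lem:L2} and \eqref{holder} with $q=1$, the Picard iterates $u^{(n)}$, starting from $u^{(0)}=0$, satisfy $\norm{u^{(n)}}_S\lesssim\norm{u(t_0)}_2$ and converge to $u$ in $S$. Apply $\Delta_y^3$ to the formula defining $u^{(n+1)}$. Lemma \ref{lem:L2}(i) and \eqref{FS} give
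\[
[u^{(n+1)}]_S\le C[u(t_0)]_{L^2}+\tfrac12[u^{(n)}]_S .
\]
Hence $[u]_S\le2C[u(t_0)]_{L^2}$ by Fatou's lemma. The same estimates, applied to $u$, then give $[u]_{L^\infty(I;L^2)}\lesssim[u(t_0)]_{L^2}$. By \eqref{boost}, this is the required bound on $I$. As the supremum in time is inside the integral in $y$, dominated convergence also shows that $U(0,\cdot)u\in C(I;H^{0,s})$. The $L^2$ norm is conserved, so finitely many such steps cover $I_0$.
\end{proof}

\subsection{Nonlinear estimates}

\begin{Lem}\label{lem:comp}
If $g\in H^s$ and $\norm{g}_\infty\le1$, then $\norm{G(g)}_{H^s}\lesssim\norm{G}_*\norm{g}_{H^s}$. In particular, by scaling, $\norm{F(g)}_{H^s}\lesssim\norm{g}_\infty^p\norm{g}_{H^s}$ for all $g\in H^s\cap L^\infty$.
\end{Lem}

\begin{proof}
Let $\norm{G}_*=1$, and let $T_y$ be translation by $y$. By \eqref{weight} and Plancherel's theorem, $\norm{g}_{H^s}^2\approx\norm{g}_2^2+\int\norm{\Delta_y^3g}_2^2\,d\omega$. We have $|G(g)|\le|g|$. By Lemma \ref{lem:pt}, Lemma \ref{lem:mar} with $X=L^{2q_j}$, and $|\Delta_y^3g|\le8$,
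\[
\int\norm{\Delta_y^3G(g)}_2^2\,d\omega\lesssim\sum_j\int\norm{\Delta_y^jg}_{2q_j}^{2q_j}\,d\omega
\lesssim\sum_j\int\norm{\Delta_y^3g}_{2q_j}^{2q_j}\,d\omega\lesssim\int\norm{\Delta_y^3g}_2^2\,d\omega .\qedhere
\]
\end{proof}

From now on $d/2<s<m$ and $|t|\ge r_0$. Since $E(t)$ is unitary on $H^s$ and on $L^2$, Lemma \ref{lem:comp} and the mean value theorem give
\begin{align}
\norm{\N(t,g)}_{H^s}&\lesssim|t|^{-1}\norm{Eg}_\infty^p\norm{g}_{H^s},\label{N1}\\
\norm{\N(t,g)-\N(t,\tilde g)}_2&\lesssim|t|^{-1}\big(\norm{Eg}_\infty+\norm{E\tilde g}_\infty\big)^p\norm{g-\tilde g}_2 .\label{N2}
\end{align}
By \eqref{N2} and Gronwall's inequality, an $\F H^s$-solution on an interval in $\{|t|\geq r_0\}$ is determined by its value at one time. It is therefore the restriction of the global solution in Proposition \ref{prop:pers}.

Given $\nu>0$, we fix $M=M(\nu)\in(0,1]$ so small that
\begin{equation}\label{small}
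\norm{\N(t,g)}_{H^s}\le\frac{\nu}{|t|}\norm{g}_{H^s},\qquad\norm{\N(t,g)-\N(t,\tilde g)}_2\le\frac{\nu}{|t|}\norm{g-\tilde g}_2
\end{equation}
whenever $\norm{Eg}_\infty,\norm{E\tilde g}_\infty\le M$. Differential inequalities will be used in integrated form. The integrands are always continuous (or piecewise continuous) in $L^2$ and locally bounded in the Sobolev space concerned, so they are integrable there.

\begin{Lem}\label{lem:rem}
Let $0\le s'<s$ and $\gamma=\frac\kappa4(1-\frac{s'}{s})$. Then
\[
\norm{(E(t)^{\pm1}-1)g}_{H^{s'}}\lesssim|t|^{-\gamma}\norm{g}_{H^s},\qquad\norm{\RR(t,g)}_{H^{s'}}\lesssim|t|^{-\gamma}\norm{g}_{H^s}^{1+p}.
\]
\end{Lem}

\begin{proof}
By \eqref{interp}, it suffices to treat $s'=s$ and $s'=0$. The case $s'=s$ follows from Lemma \ref{lem:comp}. For $s'=0$, the first bound follows from $|e^{ih|\xi|^2/2}-1|\lesssim|h|^{1/4}|\xi|^{1/2}$ and $s>1/2$. The second follows from the first, Lemma \ref{lem:comp} and
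\[
\RR(t,g)=E^{-1}\big(F(Eg)-F(g)\big)+(E^{-1}-1)F(g).\qedhere
\]
\end{proof}

\section{Construction of the modified wave operator}\label{sec3}

\subsection{Estimates for the asymptotic profile}

Let $w$ be as in Theorem \ref{thm1}, and let $\mathcal{E}=i\partial_tw-\N(t,w)$ be its error in \eqref{prof}.

\begin{Lem}\label{lem:w}
For small $\ep$ and $t\le-r_0$,
\begin{align*}
\norm{w}_{H^\alpha}&\lesssim\ep\langle\log|t|\rangle^3,&\norm{(E^{\pm1}-1)w}_{H^\beta}&\lesssim\ep|t|^{-\mu},\\
\norm{Ew}_\infty&\lesssim\ep,&\norm{\mathcal{E}}_2&\lesssim\ep|t|^{-1-\kappa/5}.
\end{align*}
\end{Lem}

\begin{proof}
For $\tau\in\R$, the function $G(z)=ze^{i\tau|z|^p}$ satisfies $|DG|\lesssim\langle\tau\rangle$ and $|D^kG|\lesssim\langle\tau\rangle^k|z|^{1+p-k}$ for $k=2,3$ and $0<|z|\le1$. So $\norm{G}_*\lesssim\langle\tau\rangle^3$, and the first bound follows from Lemma \ref{lem:comp}. The second follows from Lemma \ref{lem:rem}, because $\mu<\frac\kappa4(1-\frac\beta\alpha)$. The third follows from the second and $|w|=|\widehat{u_-}|$. Finally,
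\[
\mathcal{E}=\Big(\frac1{c_-|t|}-a(t)\Big)F(w)-a(t)\RR(t,w).
\]
The first coefficient is $O(|t|^{-1-\kappa})$ by Assumption \ref{A}, and Lemma \ref{lem:rem} with $s'=0$ bounds the last term.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $\nu=\mu/2$, and take $M$ as in \eqref{small} with $s=\alpha$. For $k\ge0$ put $t_k=-2^kr_0$. Let $f_k=w$ on $(-\infty,t_k]$, and on $[t_k,-r_0]$ let $f_k$ be the $H^\alpha$-valued solution of \eqref{prof} with $f_k(t_k)=w(t_k)$. It exists by Proposition \ref{prop:pers}. Then $f_0=w$, each $f_k$ is continuous in $H^\beta$, and
\begin{equation}\label{fk}
i\partial_tf_k=\N(t,f_k)+\mathbf{1}_{\{t<t_k\}}\mathcal{E}.
\end{equation}

Fix $n$, and suppose that $T\le-r_0$ is such that
\begin{equation}\label{boot}
\norm{E(t)f_k(t)}_\infty\le M\qquad\text{for }t\le T,\ 0\le k\le n .
\end{equation}
For small $\ep$, this holds with $T=t_n$ by Lemma \ref{lem:w}. Let $1\le k\le n$. The difference $f_k-f_{k-1}$ vanishes for $t\le t_k$, and by \eqref{fk} it is forced only on $[t_k,t_{k-1}]$. For $t_k\le t\le T$, Gronwall's inequality, \eqref{small} and Lemma \ref{lem:w} give
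\begin{align*}
\norm{f_k(t)-f_{k-1}(t)}_2&\le2^{\nu k}\int_{t_k}^{t_{k-1}}\norm{\mathcal{E}}_2\,d\tau\lesssim\ep\,2^{(\nu-\kappa/5)k},\\
\norm{f_k(t)}_{H^\alpha}+\norm{f_{k-1}(t)}_{H^\alpha}&\lesssim2^{\nu k}\sup_{t_k\le\tau\le-r_0}\norm{w(\tau)}_{H^\alpha}\lesssim\ep\,2^{2\nu k}.
\end{align*}
Since $2\nu-\frac\kappa5(1-\frac\beta\alpha)\le-\mu$, interpolation yields
\begin{equation}\label{tele}
\norm{f_k(t)-f_{k-1}(t)}_{H^\beta}\lesssim\ep\,2^{-\mu k}\mathbf{1}_{\{t>t_k\}},\qquad t\le T .
\end{equation}
Summing, we obtain for $t\le T$ and $k\le n$
\begin{equation}\label{sum}
\norm{f_k(t)-w(t)}_{H^\beta}\lesssim\ep\sum_{j:\,2^jr_0>|t|}2^{-\mu j}\lesssim\ep|t|^{-\mu},
\end{equation}
with a constant independent of $n$ and $T$. Hence $\norm{Ef_k}_\infty\le C\ep\le M/2$ if $\ep_1$ is small. By continuity, \eqref{boot} holds with $T=-r_0$ for every $n$.

By \eqref{tele}, $f_n$ converges in $H^\beta$, uniformly in $t\le-r_0$, to a function $f$. By \eqref{N2} and \eqref{fk}, $f$ solves \eqref{prof}, so it is the profile of an $\F H^\beta$-solution $u$. The profile of $u_p$ is $E^{-1}w$. Therefore the left-hand side of \eqref{est1} equals $\norm{f-E^{-1}w}_{H^\beta}$, and \eqref{est1} follows from \eqref{sum} and Lemma \ref{lem:w}.

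Let $\tilde f$ be the profile of another solution with $\norm{E\tilde f-w}_{H^\beta}=O(|t|^{-\mu})$. For $-t$ large we have $\norm{E\tilde f(t)}_\infty\le M$, so \eqref{small} gives, for $\tau<t$,
\[
\norm{f(t)-\tilde f(t)}_2\le|\tau/t|^\nu\norm{f(\tau)-\tilde f(\tau)}_2=O(|\tau|^{\nu-\mu}).
\]
Letting $\tau\to-\infty$ gives $f(t)=\tilde f(t)$, and hence $f=\tilde f$. \qed

\subsection{Proof of Corollary \ref{cor1}}
By \eqref{sum} and Lemma \ref{lem:w}, $\norm{U(0,-r_0)u(-r_0)}_{H^{0,\beta}}\lesssim\ep$. Now apply Proposition \ref{prop:pers} on $[-r_0,0]$. \qed

\section{Construction of the modified inverse wave operator}\label{sec4}

In the setting of Theorem \ref{thm2}, Proposition \ref{prop:pers} provides the solution $u$, and its uniqueness was noted after \eqref{N2}. Its profile satisfies $\norm{f(r_0)}_{H^\beta}\le\ep$. Put
\[
\gamma=\frac\kappa4\Big(1-\frac\delta\beta\Big),\qquad\nu=\frac{\gamma}{32},
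\]
so that $\chi\le\gamma/18$. If $\rho\equiv0$, we set $\chi=0$ in the exponents below. The theorem follows from two propositions, which we prove afterwards.

\begin{Prop}\label{prop:glob}
If $\ep_2$ is small, then for $t\ge r_0$,
\[
\norm{f}_{H^\beta}\le\ep t^\nu,\qquad\norm{f}_\infty+\norm{Ef}_\infty\lesssim\ep,\qquad\norm{\RR(t,f)}_{H^\delta}\lesssim\ep t^{5\nu-\gamma}.
\]
\end{Prop}

For $0\le\rho\le1$ write $\Lambda_\rho(z)=(\rho^2+|z|^2)^{p/2}$ and $G_\rho(z)=\eta(|z|^p-\Lambda_\rho(z))z$.

\begin{Prop}\label{prop:phase}
Let $c=\min(1,1+p-m)>0$. If $\ep_2$ is small, then for $g\in H^\delta$ and $t\ge r_0$,
\begin{align}
\norm{G_\rho(g)}_{H^\delta}&\lesssim\rho^c\norm{g}_{H^\delta}\qquad\text{if }\norm{g}_\infty\le1,\label{G}\\
\norm{\PP(t)g}_{H^\delta}&\lesssim t^{9\chi/2+3\nu}\norm{g}_{H^\delta}.\label{P}
\end{align}
\end{Prop}

\subsection{Proof of Theorem \ref{thm2}}

Since $u=\mathcal{T}Ef$, Proposition \ref{prop:glob} gives the decay of $\norm{u(t)}_\infty$. Let $\phi=\PP f$. It is locally bounded in $H^\delta$ by \eqref{P}, and $|\phi|=|f|\le1$. As $\PP G_\rho(f)=G_\rho(\phi)$, equation \eqref{prof} becomes
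\[
i\partial_t\phi=a(t)\big(G_{\rho(t)}(\phi)+\PP\RR(t,f)\big),\qquad\phi(r_0)=f(r_0).
\]
We have $9\chi/2+8\nu\le\gamma/2$, so the two propositions give
\[
\norm{\partial_t\phi}_{H^\delta}\lesssim t^{-1}\rho(t)^c\norm{\phi}_{H^\delta}+\ep t^{-1-\gamma/2}.
\]
Both $t^{-1}\rho(t)^c$ and $t^{-1-\gamma/2}$ are $O(t^{-1-\mu})$ for some $\mu>0$. By Gronwall's inequality $\norm{\phi}_{H^\delta}\lesssim\ep$, and then $\norm{\partial_t\phi}_{H^\delta}\lesssim\ep t^{-1-\mu}$. Thus $\phi(t)$ has a limit $\widehat{u_+}$ in $H^\delta$, and \eqref{est2} holds. \qed

\subsection{Proofs of Propositions \ref{prop:glob} and \ref{prop:phase}}

\begin{proof}[Proof of Proposition \ref{prop:glob}]
Take $M$ as in \eqref{small} with $s=\beta$. Suppose that $\norm{Ef}_\infty\le M$ on $[r_0,T]$; for small $\ep$ this is true when $T=r_0$. On this interval, Gronwall's inequality gives $\norm{f}_{H^\beta}\le\ep t^\nu$. Since $1+p<5$, Lemma \ref{lem:rem} then gives the bound for $\RR$.

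The right-hand side of \eqref{prof} is continuous in $H^\delta\subset L^\infty$, so the equation holds pointwise in $x$. As $\overline fF(f)$ is real,
\[
|f(t,x)|\le|f(r_0,x)|+\int_{r_0}^ta(\tau)\norm{\RR(\tau,f)}_\infty\,d\tau\lesssim\ep .
\]
By Lemma \ref{lem:rem}, $\norm{Ef}_\infty\le\norm{f}_\infty+C\ep t^{\nu-\gamma}\lesssim\ep$. This is at most $M/2$ if $\ep_2$ is small, so by continuity the bounds hold for all $t\ge r_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phase}]
We have $G_\rho(z)=-\eta\int_0^\rho\partial_r(\Lambda_r(z)z)\,dr$. The integrand is homogeneous of degree $p$ in $(r,z)$ and smooth away from the origin. Hence, for $1\le k\le3$, $0<|z|\le1$ and $0<r\le1$,
\[
|z|^{\max(k-m,0)}\big|D_z^k\partial_r(\Lambda_r(z)z)\big|\lesssim(r+|z|)^{p-m}\lesssim r^{c-1}.
\]
So $\norm{G_\rho}_*\lesssim\rho^c$, and \eqref{G} follows from Lemma \ref{lem:comp}.

Up to a unimodular function of $t$ alone, $\PP(t)$ equals $e^{i\Theta(t)}$, where
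\[
\Theta(t)=\eta\int_{r_0}^ta(\tau)\big(\Lambda_{\rho(\tau)}(f(\tau))-\rho(\tau)^p\big)\,d\tau .
\]
If $\rho>0$, then $\norm{\Lambda_\rho-\rho^p}_*\lesssim\rho^{-3}$, so by Lemma \ref{lem:comp} and Proposition \ref{prop:glob},
\[
\norm{\Lambda_{\rho(\tau)}(f(\tau))-\rho(\tau)^p}_{H^\delta}\lesssim\tau^{3\chi/2+\nu}.
\]
The same bound holds if $\rho\equiv0$. Indeed, in that case $p\ge1$ and $\delta<d=1$, so $|z|^p$ is Lipschitz on the unit disc and the $H^\delta$ norm is given by first differences.

It follows that $1+\norm{\Theta(t)}_\infty+\norm{\Theta(t)}_{H^\delta}\le L:=Ct^{3\chi/2+\nu}$. Apply Lemma \ref{lem:comp} to $\Theta/L$ and $G(z)=e^{iL\operatorname{Re}z}-1$, for which $\norm{G}_*\lesssim L^3$. This gives $\norm{e^{i\Theta}-1}_{H^\delta}\lesssim L^3$. Since $H^\delta$ is an algebra, \eqref{P} follows.
\end{proof}

\subsection{Construction of the modified scattering operator}

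\begin{proof}[Proof of Corollaries \ref{cor2} and \ref{cor3}]
If $u(0)\in B^\beta_\ep$ and $\ep\le1$, Proposition \ref{prop:pers} gives $\norm{U(0,r_0)u(r_0)}_{H^{0,\beta}}\le A_0\ep$. When $A_0\ep\le\ep_2$, Theorem \ref{thm2} produces $u_+$. This proves Corollary \ref{cor2}. For Corollary \ref{cor3}, choose $\beta\in(\delta,\alpha)$. By Corollary \ref{cor1}, $\mathcal{W}_-(B^\alpha_\ep)\subset B^\beta_{c_0\ep}$, which lies in the domain of $\mathcal{W}_+^{-1}$ for small $\ep$.
\end{proof}

\appendix
\section{The unregularized phase when $d=1$ and $p<1$}\label{app}

Since $\PP(r_0)=1$, estimate \eqref{est2} implies $\norm{\PP(t)f(t)}_{H^\delta}\lesssim\ep$. The next proposition therefore justifies Remark \ref{rem:phase}.

\begin{Prop}
Let $d=1$, $p<1$, $\eta\ne0$ and $\rho\equiv0$. Put $b=(1-p)/8$ and $\beta=1/2+b$, and let $\delta<\beta$ be close to $\beta$. Then, for every $\ep>0$,
\[
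\sup\big\{\norm{\PP(t)f(t)}_{H^\delta}:t\ge r_0,\ \norm{f(r_0)}_{H^\beta}\le\ep\big\}=\infty .
\]
\end{Prop}

\begin{proof}
Here constants may depend on $\ep$, and $K\to\infty$ is a parameter. Choose $\varphi\in C_c^\infty(\R)$ with $\int\varphi=0\ne\int F(\varphi)$, and let $\psi=e^{i\Delta/2}(e^{-ix^2/2}\varphi)$. By the formula for the kernel of $e^{i\Delta/2}$, we have $\psi(0)=0$, and the continuous function
\[
\Gamma(k)=\big(e^{ik\Delta/2}F(e^{-ik\Delta/2}\psi)\big)(0)
\]
satisfies $\Gamma(1)\ne0$. Choose $\psi_1\in C_c^\infty(0,\infty)$ with $\psi_1(y)=c_1e^{2\pi iy}$ on $[1,2]$ and $c_1>0$. After multiplying by small constants, $\norm{\psi}_{H^\beta}+\norm{\psi_1}_{H^\beta}\le\ep$. Set
\[
A=K^{-b},\qquad\ell=K^{-1-p/(2b)},\qquad B=\ell^b=AK^{-p/2},
\]
and take $f(r_0)=f_0:=A\psi(Kx)+B\psi_1(x/\ell)$. Then $\norm{f_0}_{H^\beta}\le\ep$, $\norm{f_0}_2\lesssim K^{-\beta}$ and $f_0(0)=0$.

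\emph{Step 1: $f(t,0)$ is small at first.} Let $N(g)=\norm{g}_{H^\beta}+K^\beta\norm{g}_2$. We will use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\norm{g}_\infty\lesssim\norm{g}_2^{b/\beta}\norm{g}_{H^\beta}^{1-b/\beta}\le AN(g).
\end{equation}
By \eqref{N1} and \eqref{N2}, $N(\partial_tf)\lesssim t^{-1}\norm{Ef}_\infty^pN(f)$. Since $E$ preserves $N$, a continuity argument gives
\begin{equation}\label{close}
N(f(t)-f_0)\lesssim A^p\log K,\qquad r_0\le t\le K .
\end{equation}
On $[r_0,r_0+1]$, Lemma \ref{lem:L2} and \eqref{holder} give $\norm{Ef}_{L^4L^\infty}\lesssim\norm{f_0}_2\lesssim K^{-\beta}$. So $N(f-f_0)\lesssim K^{-p\beta}$ there, and by \eqref{GN},
\begin{equation}\label{early}
|f(t,0)|\lesssim AK^{-p\beta}=A^pB=o(B),\qquad r_0\le t\le r_0+1 .
\end{equation}

\emph{Step 2: $f(t,0)$ is much larger later.} Let $g=A\psi(K\cdot)$ and $t\le K$. By \eqref{close}, $\norm{f-g}_2=o(K^{-\beta})$. Thus $E^{-1}(F(Ef)-F(Eg))$ is $o(A^pK^{-\beta})$ in $L^2$ and $O(A^p)$ in $H^\beta$, hence $o(A^{1+p})$ in $L^\infty$. By scaling,
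\[
i\partial_tf(t,0)=a(t)A^{1+p}\big(\Gamma(K^2h(t))+o(1)\big).
\]
The Wronskian identity gives $h'=-\zeta_2^{-2}$, so $h\approx t^{2\lambda-1}$ and $a\approx|h'|/h$. Fix $c_2>0$ with $|\Gamma-\Gamma(1)|\le|\Gamma(1)|/2$ on $[1,1+c_2]$, and integrate over the times at which $1\le K^2h(t)\le1+c_2$. These lie in $[r_0+1,K]$, because $\lambda<-1$. At one of the two endpoints, say $T$, we get $|f(T,0)|\gtrsim A^{1+p}$.

\emph{Step 3: the phase is rough.} By \eqref{close}, the embedding $H^\beta\subset C^{0,b}$ and $AK\ell=B(K\ell)^{1-b}$, there is $c_3>0$ such that
\[
f(t,\ell y)=f(t,0)+c_1Be^{2\pi iy}+O(BK^{-c_3}),\qquad t\le T,\ 1\le y\le2 .
\]
Since $|z|^p$ is H\"older continuous of order $p$, we have $\PP(T,\ell y)=\PP(T,0)e^{i\eta\Omega(y)}$, where
\[
\Omega(y)=\int_{r_0}^Ta(t)\big(|f(t,0)+c_1Be^{2\pi iy}|^p-|f(t,0)|^p\big)\,dt+o(B^p).
\]
The mean of the bracket over $y\in[1,2]$ is nonnegative, because $|z|^p$ is subharmonic. For $t\le r_0+1$ it is $\gtrsim B^p$, by \eqref{early}. So there is $y\in[1,2]$ with $B^p\lesssim\Omega(y)\lesssim B^p\log K=o(1)$. Let $\phi=\PP f$. As $A^{1+p}B^p=BK^{2pb}$, Step 2 gives
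\[
|\phi(T,\ell y)-\phi(T,0)|\ge|e^{i\eta\Omega(y)}-1|\,|f(T,0)|-CB\gtrsim BK^{2pb}.
\]
By the embedding $H^\delta\subset C^{0,\delta-1/2}$, we conclude that $\norm{\phi(T)}_{H^\delta}\gtrsim\ell^{\beta-\delta}K^{2pb}$. This tends to infinity when $(\beta-\delta)(1+\frac{p}{2b})<2pb$.
\end{proof}

\end{document}
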